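\documentclass[a4paper,10pt]{article}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\supp}{supp}

\title{Sharp thresholds and chaotic threshold solutions\\ in a bistable age-structured population model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gurtin-MacCamy model with an increasing bistable birth function. Griette and Herrera showed that, along a monotone family of initial distributions, at most one parameter value separates extinction from convergence to the largest equilibrium, provided that the fertility rate has compact support or that the vital rates are eventually constant. We prove this for every bounded fertility rate. We also remove the hyperbolicity of the two stable equilibria, and we need only one of two further hypotheses of that work: a positive lower bound on the mortality, or $f'>1$ at the intermediate fixed point of the birth function $f$. An example shows that the conclusion can fail when both are dropped. Finally, we address the open question of the behavior at the threshold. For a suitable smooth, compactly supported fertility rate and every sufficiently steep birth function, there are threshold solutions whose $\omega$-limit set has positive topological entropy. Thus threshold solutions need not approach an equilibrium or a periodic orbit.

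\medskip\noindent\textbf{Key words.} Age-structured model, sharp threshold, nonlinear renewal equation, infinite delay, sliding method, chaos.

\smallskip\noindent\textbf{2020 Mathematics Subject Classification:} 35B40, 37B40, 37N25, 45D05, 45M05.
\end{abstract}

\section{Introduction}

We study the large-time behavior of the Gurtin-MacCamy model \cite{GM}
\begin{equation}\label{GM}
\begin{dcases}
\partial_t u(t,a)+\partial_a u(t,a)=-\mu(a)u(t,a), & t>0,\ a>0,\\
u(t,0)=f\left(\int_0^{\infty}\beta(a)u(t,a)\dd a\right), & t>0,\\
u(0,\cdot)=\ph\in L^1_+(0,\infty).
\end{dcases}
\end{equation}
Here $u(t,\cdot)$ is the age distribution of a population with mortality $\mu$ and fertility $\beta$, and $f$ converts the total offspring into effective births. We take $f$ increasing, with three fixed points $0<\kappa_1<\kappa_2$ of which the outer two are stable. This describes a strong Allee effect: small populations die out, while large ones may become established.

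Two questions arise when the initial distribution is increased continuously. Does the outcome switch at a single parameter value? What does the solution do at that value? For reaction-diffusion equations, these questions were studied by Zlato\v s \cite{Z}, Du and Matano \cite{DM} and Pol\'a\v cik \cite{P}; see \cite{Hu} for recent results with nonlocal dispersal.

For \eqref{GM}, the closest work is that of Griette and Herrera \cite{GH}. They answered the first question affirmatively when $\beta$ has compact support, and when $\beta$ and $\mu$ are eventually constant. In both cases the problem reduces to one with finite memory, to which the theory of strongly monotone semiflows \cite{Hi} applies. They also showed that, for general $\beta$, the strong order-preserving property fails in the natural phase spaces. Other work on infinite memory includes Wu's strong monotonicity theory for retarded differential equations \cite{Wu}, and the analysis by Duval and Lu\c con \cite{DL} of the stability and instability of equilibria of nonlinear renewal equations. Wavefronts for a spatial version of \eqref{GM} are constructed in \cite{GHK}. We know of no sharp threshold theorem for \eqref{GM} beyond the two cases in \cite{GH}.

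The second question is left open in \cite{GH}, where periodic behavior is suggested. The known special cases are indeed simple. For nonincreasing renewal kernels, Londen's theorem \cite{Lo} gives convergence of bounded solutions. If $\mu$ is constant and $\beta$ is a step function, \eqref{GM} reduces to a differential equation with one delay and positive feedback. That equation obeys a Poincar\'e--Bendixson theorem \cite{MS}, and periodic orbits can occur on its separatrix \cite{KWW}. We will show that no such description holds for general $\beta$.

\subsection{Assumptions and main results}

Write $\R_+=[0,\infty)$, and set
\[
\Pi(a)=e^{-\int_0^a\mu(l)\dd l},\qquad \gamma(a)=\beta(a)\Pi(a),\qquad \Gamma(a)=\int_a^\infty\gamma(l)\dd l.
\]
The following conditions are in force throughout.

\begin{assumption}\label{as1}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\beta\in L^\infty(\R_+)$ and $\mu\in L^1_{\rm loc}(\R_+)$ are nonnegative, $\Pi\in L^1(\R_+)$, and $\int_0^\infty\gamma=1$.
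\item $f\in C^1(\R_+)$ is strictly increasing and $f(0)=0$. There are $0<\kappa_1<\kappa_2$ such that $f(x)<x$ on $(0,\kappa_1)\cup(\kappa_2,\infty)$ and $f(x)>x$ on $(\kappa_1,\kappa_2)$. Moreover, $f'>0$ on $(0,\kappa_2)$ and $\limsup_{x\to\infty}(x-f(x))>0$.
\end{enumerate}
\end{assumption}

The equilibria of \eqref{GM} are then $0$, $\overline u_1=\kappa_1\Pi$ and $\overline u_2=\kappa_2\Pi$, and necessarily $f'(\kappa_1)\ge1$.

\begin{assumption}\label{as2}
At least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item there is $\nu>0$ such that $\mu\ge\nu$ almost everywhere outside a bounded interval;
\item $f'(\kappa_1)>1$.
\end{enumerate}
\end{assumption}

Let $a^*=\sup\{a:\Gamma(a)>0\}\in(0,\infty]$ be the maximal age of reproduction. We write $\ph_1\prec\ph_2$ if $\ph_1\le\ph_2$ almost everywhere, with strict inequality on a subset of $(0,a^*)$ of positive measure.

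\begin{assumption}\label{as3}
The map $\lambda\mapsto\ph_\lambda$ is continuous from $\R_+$ to $L^1_+(0,\infty)$, $\ph_0=0$, and $\ph_\lambda\prec\ph_{\lambda'}$ whenever $\lambda<\lambda'$.
\end{assumption}

Let $u^\lambda$ be the solution of \eqref{GM} starting from $\ph_\lambda$.

\begin{theorem}\label{th:main}
Under Assumptions \ref{as1}, \ref{as2} and \ref{as3}, there is $\lambda^*\in(0,\infty]$ such that, in $L^1(0,\infty)$,
\[
\lim_{t\to\infty}u^\lambda(t,\cdot)=\begin{cases}0,&\lambda<\lambda^*,\\ \overline u_2,&\lambda>\lambda^*.\end{cases}
\]
If $\lambda^*<\infty$, then
\[
\liminf_{t\to\infty}\|u^{\lambda^*}(t,\cdot)\|_{L^1}>0\qquad\text{and}\qquad\liminf_{t\to\infty}\|u^{\lambda^*}(t,\cdot)-\overline u_2\|_{L^1}>0.
\]
Furthermore, the initial distributions attracted by $0$ or by $\overline u_2$ form an open dense subset of $L^1_+(0,\infty)$.
\end{theorem}

The standing hypotheses of \cite{GH} imply Assumption \ref{as1} and \emph{both} (a) and (b). Theorem \ref{th:main} therefore contains the two main theorems of that paper, with no restriction on the support or the tail of $\beta$. It does not require $0<f'(0)<1$ or $0<f'(\kappa_2)<1$, so it covers Hill functions, for example. Under (a) all three equilibria may be degenerate, and under (b) the kernel $\gamma$ need not have any finite moment. We do retain the condition $f'>0$ on $(0,\kappa_2)$, and we do not know whether strict monotonicity would suffice.

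Assumption \ref{as2} cannot be omitted.

\begin{proposition}\label{prop:fail}
Let $\beta\equiv\frac12$ and $\mu(a)=\frac{3}{2(1+a)}$. Let $f\in C^3(\R_+)$ satisfy Assumption \ref{as1}(ii) and $f'(\kappa_1)=1$. Then there is a family satisfying Assumption \ref{as3} such that $u^\lambda(t,\cdot)\to\overline u_1$ for all $\lambda$ in an interval of positive length.
\end{proposition}

For these rates and $f\in C^3$, the transition is thus sharp for all families if and only if $f'(\kappa_1)>1$. Our last result concerns the solution at the threshold.

\begin{theorem}\label{th:chaos}
There exist a probability density $\gamma\in C_c^\infty(0,15)$ and $\delta>0$ with the following property. Let $\mu$ be bounded with positive essential infimum, let $\beta=\gamma/\Pi$, and let $f$ satisfy Assumption \ref{as1}(ii) and
\begin{equation}\label{steep}
f(1-\delta)\le\delta,\qquad f(1+\delta)\ge2-\delta,\qquad f(3)\le2+\delta.
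\end{equation}
For every sequence $(\omega_i)_{i\ge1}$ in $\{-1,1\}$ there is $\ph\in L^1_+(0,\infty)$, with associated solution $u$, such that:
\begin{enumerate}[label=(\roman*)]
\item The family $\ph_\lambda=\lambda\ph$ satisfies Assumption \ref{as3} and has threshold $\lambda^*=1$.
\item The times at which $\int_0^\infty\beta(a)u(t,a)\dd a=1$ form a sequence $0=t_0<t_1<\cdots$. For each $i\ge1$, the gaps $t_n-t_{n-1}$ with $n=3i-2,\ 3i-1,\ 3i$ lie within $10^{-4}$ of
\[
1,\qquad 2,\qquad 4+10^{-3}\omega_i,
\]
respectively.
\item If every finite word occurs in $(\omega_i)$, the $\omega$-limit set of $u$ in $L^1$ is compact and has topological entropy at least $\frac18\log2$. In particular, it is neither an equilibrium nor a periodic orbit.
\end{enumerate}
\end{theorem}

Condition \eqref{steep} holds for $f(x)=2x^n/(1+x^n)$ and for $f(x)=1+\tanh(n(x-1))/\tanh n$ when $n$ is large. With the second choice, all the hypotheses of the compactly supported case of \cite{GH} are satisfied. The theorem produces a continuum of threshold solutions; it makes no claim about typical ones.

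To prove Theorem \ref{th:main}, we replace the semiflow by entire solutions of a limiting equation, as in Levin and Shea \cite{LS}. The sliding method of Berestycki and Nirenberg \cite{BN} shows that two ordered threshold solutions cannot stay apart. To show that they cannot come together, we normalize their difference at the times when it reaches a new minimum. This controls the whole past at once, whatever the tail of $\gamma$. The limit is a positive supersolution of the linearized equation, which we compare with the time derivative of the solution. That comparison is a classical source of instability in monotone systems; see \cite{Hi}, and \cite{P} for linear instability as a route to sharp thresholds.

Theorem \ref{th:chaos} is in the spirit of Smale's observation \cite{Sm} that unordered invariant sets can carry complicated dynamics. Here, however, the nonlinearity is a single increasing scalar function. Chaos in scalar delay equations is known for nonmonotone feedback \cite{HM,LW} and for state-dependent delay \cite{KMW}. We borrow the use of step-like feedback from that literature, and the idea of continuing symbolic solutions from a degenerate limit from Aubry and Abramovici \cite{AA}.

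Section \ref{sec:prelim} contains the Volterra formulation and its basic properties. In Section \ref{sec:threshold} we prove that the separatrix is unordered, and in Section \ref{sec:main} we deduce Theorem \ref{th:main}. Theorem \ref{th:chaos} is proved in Section \ref{sec:chaos}, and Proposition \ref{prop:fail} in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $(\gamma*w)(t)=\int_0^\infty\gamma(a)w(t-a)\dd a$, and $\supp\gamma$ for the support of the measure $\gamma(a)\dd a$.

\subsection{Volterra formulation}

As in \cite{GH}, solutions of \eqref{GM} are understood along characteristics:
\begin{equation}\label{char}
u(t,a)=\begin{dcases}\frac{\Pi(a)}{\Pi(a-t)}\ph(a-t),&a>t,\\ \Pi(a)b(t-a),&a\le t,\end{dcases}
\end{equation}
where the birth rate $b$ solves
\begin{equation}\label{V}
b(t)=f(B(t)),\qquad B(t)=h(t)+\int_0^t\gamma(a)b(t-a)\dd a,\qquad h(t)=\int_0^\infty\frac{\gamma(a+t)}{\Pi(a)}\ph(a)\dd a.
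\end{equation}
The linear map $\ph\mapsto h$ satisfies $\|h\|_\infty\le\|\beta\|_\infty\|\ph\|_{L^1}$. Approximating $\ph$ by bounded functions with compact support shows that $h$ is continuous and tends to $0$ at infinity.

Since $f$ is locally Lipschitz and $f(x)\le\max\{x,\kappa_2\}$, the contraction principle and Gr\"onwall's inequality give a unique continuous solution $b\ge0$ on $\R_+$. It depends continuously on $\ph$, uniformly on bounded time intervals.

The function $b$ is bounded. Indeed, there are $d>0$ and arbitrarily large $K$ with $f(K+d)<K$. Choose $T$ with $h\le d$ on $[T,\infty)$, and then such a $K>\max_{[0,T]}b$. At a first time with $b(t)=K$, we would have $b(t)\le f(d+K)<K$. It follows that $B$, and hence $b$, is uniformly continuous.

\subsection{Comparison principle and a Harnack inequality}

\begin{lemma}\label{harnack}
There is $R>0$ with the following properties.
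\begin{enumerate}[label=(\roman*)]
\item Every $a\ge R$ is a finite sum of elements of $\supp\gamma$.
\item For all $c,\ell>0$ there is $C>0$ such that every measurable $w\colon(-\infty,0]\to[0,\infty]$ with $w\ge c\,\gamma*w$ on $(-\infty,0]$ satisfies
\[
\int_R^{R+\ell}w(t-a)\dd a\le Cw(t)\qquad\text{for all }t\le0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As $\gamma\in L^1\cap L^\infty$, the function $\gamma*\gamma$ is continuous. It has integral $1$, so it is positive on some interval $(p,q)$. The convolution power $\gamma^{*2j}$ is then continuous and positive on $(jp,jq)$, and these intervals cover a half-line $[R,\infty)$. Since $(p,q)\subset\supp\gamma+\supp\gamma$, we obtain (i). By compactness, a finite sum of the functions $\gamma^{*2j}$ is bounded below by a positive constant on $[R,R+\ell]$. Iterating the hypothesis gives $w\ge c^{2j}\gamma^{*2j}*w$, and (ii) follows.
\end{proof}

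If a continuous function $w\ge0$ satisfies $w(t)\ge f\big(h(t)+\int_0^t\gamma(a)w(t-a)\dd a\big)$ on $\R_+$, then $b\le w$, by Gr\"onwall's inequality applied to $(b-w)_+$. The same holds with both inequalities reversed. In particular, $b$ is nondecreasing in $\ph$. Below, $h_i$, $B_i$ and $b_i$ denote the functions in \eqref{V} associated with $\ph_i$.

\begin{lemma}\label{strict}
If $\ph_1\prec\ph_2$, there is $T_0$ such that $b_1<b_2$ on $[T_0,\infty)$.
\end{lemma}

\begin{proof}
We have $h_1\le h_2$, $b_1\le b_2$, and
\[
\int_0^\infty(h_2-h_1)\dd t=\int_0^\infty\frac{\Gamma(a)}{\Pi(a)}(\ph_2-\ph_1)(a)\dd a>0.
\]
As $f$ is strictly increasing, the open set $P=\{t>0:b_1(t)<b_2(t)\}$ is nonempty. For the same reason, \eqref{V} gives $P+\supp\gamma\subset P$. Now apply Lemma \ref{harnack}(i).
\end{proof}

\subsection{Limit profiles and the basins of attraction}

Let $\Omega(b)$ be the set of locally uniform limits on $\R$ of sequences $b(t_n+\cdot)$ with $t_n\to\infty$. By the Arzel\`a--Ascoli theorem, every such sequence has a convergent subsequence. The set $\Omega(b)$ is translation invariant and compact for locally uniform convergence. By dominated convergence, each $\psi\in\Omega(b)$ is an \emph{entire solution}, meaning a bounded continuous solution of
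\begin{equation}\label{E}
\psi=f(\gamma*\psi)\quad\text{on }\R.
\end{equation}
By Gr\"onwall's inequality, two entire solutions that agree on a left half-line agree on $\R$.

Set $b_*=\liminf_{t\to\infty}b(t)$ and $b^*=\limsup_{t\to\infty}b(t)$. Every $\psi\in\Omega(b)$ takes values in $[b_*,b^*]$, and each endpoint equals $\psi(0)$ for some $\psi\in\Omega(b)$. Hence $b^*\le f(b^*)$ and $b_*\ge f(b_*)$. This recovers a fact from \cite{GH}:
\begin{equation}\label{limits}
b^*\in\{0\}\cup[\kappa_1,\kappa_2],\qquad b_*\in[0,\kappa_1]\cup\{\kappa_2\}.
\end{equation}

\begin{lemma}\label{trap}
Let $\theta\in(0,\kappa_2)\setminus\{\kappa_1\}$ and $K\ge\kappa_2$. There are $\ell,d>0$ such that the following holds whenever $T\ge\ell$, $b\le K$ on $[0,T]$ and $h\le d$ on $[T,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta<\kappa_1$ and $b<\theta$ on $[T-\ell,T]$, then $b(t)\to0$.
\item If $\theta>\kappa_1$ and $b>\theta$ on $[T-\ell,T]$, then $b(t)\to\kappa_2$.
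\end{enumerate}
Consequently, the sets $A_0=\{\ph:b(t)\to0\}$ and $A_2=\{\ph:b(t)\to\kappa_2\}$ are open in $L^1_+$.
\end{lemma}

\begin{proof}
Choose $\ell$ and $d$ so that $f(d+\theta+K\Gamma(\ell))<\theta$ in case (i), and $f(\theta(1-\Gamma(\ell)))>\theta$ in case (ii). By \eqref{V}, there can be no first time $t>T$ with $b(t)=\theta$. The limits then follow from \eqref{limits}.

If $\ph\in A_0\cup A_2$, take $K>\max\{\kappa_2,\sup b\}$ and $T$ so large that (i) or (ii) applies with $h\le d/2$ on $[T,\infty)$. The hypotheses then persist under small perturbations of $\ph$ in $L^1_+$.
\end{proof}

\section{The threshold set}\label{sec:threshold}

\subsection{The separatrix}

The \emph{separatrix} is the closed set $S=L^1_+\setminus(A_0\cup A_2)$. We call $b$ a \emph{threshold solution} if $\ph\in S$.

\begin{lemma}\label{profile}
Let $b$ be a threshold solution. Then $0<b_*\le\kappa_1\le b^*<\kappa_2$, and
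\begin{equation}\label{straddle}
\inf_{t\le t_0}\psi(t)\le\kappa_1\le\sup_{t\le t_0}\psi(t)\qquad\text{for all }\psi\in\Omega(b),\ t_0\in\R.
\end{equation}
\end{lemma}

\begin{proof}
If $\sup_{t\le t_0}\psi<\theta<\kappa_1$, then $b<\theta$ on arbitrarily long intervals at arbitrarily large times, so $b\to0$ by Lemma \ref{trap}. The other inequality in \eqref{straddle} is proved in the same way. Together with \eqref{limits}, this gives $b_*\le\kappa_1\le b^*\le\kappa_2$.

If $b_*=0$, some $\psi\in\Omega(b)$ vanishes at $0$. By \eqref{E}, its zero set $Z$ satisfies $Z-\supp\gamma\subset Z$. Lemma \ref{harnack}(i) gives $\psi=0$ on $(-\infty,-R]$, contrary to \eqref{straddle}. The same argument applied to $\kappa_2-\psi$ excludes $b^*=\kappa_2$.
\end{proof}

\begin{lemma}\label{entire}
Let $I\subset(0,\kappa_2)$ be a compact interval and $c=\min_If'>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\psi_1\le\psi_2$ are entire solutions with values in $I$, then $w=\psi_2-\psi_1$ satisfies $w\ge c\,\gamma*w$. If $w$ has a zero, then $w\equiv0$.
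\item An entire solution $\psi$ with values in $I$ is $C^1$, its derivative is bounded, and $\psi'=f'(\gamma*\psi)\,\gamma*\psi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (i) follows from the mean value theorem. If $w$ has a zero, Lemma \ref{harnack}(ii) shows that $w$ vanishes on a left half-line, and hence everywhere.

For (ii), let $L=\max_If'$ and write $\gamma=\gamma_1+\gamma_2$ with $\gamma_1\in C^1_c(\R)$ and $\|\gamma_2\|_{L^1}\le1/(2L)$. Then
\[
\|\psi(\cdot+\tau)-\psi\|_\infty\le L\kappa_2\|\gamma_1'\|_{L^1}|\tau|+\tfrac12\|\psi(\cdot+\tau)-\psi\|_\infty,
\]
so $\psi$ is Lipschitz. The weak derivative $\gamma*\psi'$ of $\gamma*\psi$ is therefore continuous, and we may differentiate \eqref{E}.
\end{proof}

The next lemma says that two threshold solutions cannot stay apart.

\begin{lemma}\label{slide}
If $b_1$ and $b_2$ are threshold solutions, then $\liminf_{t\to\infty}(b_2-b_1)(t)\le0$.
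\end{lemma}

\begin{proof}
Suppose that this lower limit is $\eps>0$. Take $\psi_i\in\Omega(b_i)$, $i=1,2$, along a common sequence of times, so that $\psi_2\ge\psi_1+\eps$. By Lemma \ref{profile}, both functions take values in a compact subinterval of $(0,\kappa_2)$. The set
\[
J=\{\tau\in\R:\psi_1(\cdot+\tau)\le\psi_2\text{ on }\R\}
\]
is closed and contains $0$. Let $\tau\in J$ and $w=\psi_2-\psi_1(\cdot+\tau)$. Since $w\ge\eps+\psi_1-\psi_1(\cdot+\tau)$, the integral of $w$ over any interval of length $\ell$ is at least $\eps\ell-\kappa_2|\tau|$. Fix $\ell$ so that this number is positive. Lemmas \ref{entire}(i) and \ref{harnack}(ii) then give $\inf_\R w>0$. As $\psi_1$ is uniformly continuous, $J$ is open, and so $J=\R$.

Thus $\sup\psi_1\le\inf\psi_2$, and \eqref{straddle} forces $\inf\psi_2=\kappa_1$. Passing to a limit of common translates, we obtain $\tilde\psi_i\in\Omega(b_i)$ with
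\[
\tilde\psi_2\ge\kappa_1=\tilde\psi_2(0),\qquad\tilde\psi_1\le\tilde\psi_2-\eps.
\]
Lemma \ref{entire}(i) gives $\tilde\psi_2\equiv\kappa_1$. Then $\tilde\psi_1\le\kappa_1-\eps$, contrary to \eqref{straddle}.
\end{proof}

To show that they cannot come together, we will use a Liouville property of the linearized equation.

\begin{lemma}\label{liouville}
Let $\psi$ be an entire solution with values in a compact subinterval of $(0,\kappa_2)$, and set $G=f'(\gamma*\psi)$. Suppose that a measurable function $\zeta\colon(-\infty,0]\to[1,\infty]$ satisfies $\zeta(0)<\infty$ and $\zeta\ge G\,\gamma*\zeta$ on $(-\infty,0]$. Then $\psi$ is constant on $(-\infty,-R]$.
\end{lemma}

\begin{proof}
We have $G\ge c>0$, so $\zeta$ is finite almost everywhere on $(-\infty,-R]$ by Lemma \ref{harnack}(ii). Let $M=\sup_{t\le0}\psi'(t)/\zeta(t)$, with the convention $1/\infty=0$. This number is finite.

Suppose that $M>0$. The function $w=M\zeta-\psi'$ is nonnegative, and Lemma \ref{entire}(ii) gives $w\ge G\,\gamma*w\ge c\,\gamma*w$. Choose $s_j\le0$ with $\psi'(s_j)/\zeta(s_j)\to M$. Since $\psi'$ is bounded, so is $\zeta(s_j)$ for large $j$, and therefore $w(s_j)\to0$. On the other hand, $w\ge M-\psi'$. For each fixed $\ell$, Lemma \ref{harnack}(ii) yields
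\[
M\ell-\kappa_2\le\int_R^{R+\ell}w(s_j-a)\dd a\le Cw(s_j)\longrightarrow0.
\]
This is false for $\ell>\kappa_2/M$. Hence $M\le0$, so $\psi'\le0$ wherever $\zeta$ is finite. The same argument applies to $-\psi'$. Thus $\psi'=0$ almost everywhere on $(-\infty,-R]$.
\end{proof}

\subsection{The degenerate intermediate equilibrium}

This subsection is needed only when $f'(\kappa_1)=1$.

\begin{proposition}\label{degenerate}
Suppose that Assumption \ref{as2}(a) holds and that $f'(\kappa_1)=1$. If $b$ is a threshold solution and the constant $\kappa_1$ belongs to $\Omega(b)$, then $b(t)\to\kappa_1$ exponentially fast.
\end{proposition}

\begin{proof}
Let $y=b-\kappa_1$ on $\R_+$ and $y=0$ on $(-\infty,0)$. Set $F(z)=f(\kappa_1+z)-\kappa_1$ and $p=h-\kappa_1\Gamma$. Then
\begin{equation}\label{eq:y}
y=F(p+\gamma*y)\quad\text{on }\R_+.
\end{equation}
By (a), $\Pi(a+t)/\Pi(a)$ is at most a constant times $e^{-\nu t}$. Hence, for some $C_0$,
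\[
\gamma(t)\le C_0e^{-\nu t},\qquad|p(t)|\le C_0e^{-\nu t}.
\]
We claim that, for some integer $n$ and $\rho=1/n$, no time $t\ge n$ satisfies
\begin{equation}\label{record}
e^{-\rho t}\le|y(t)|\le\rho\qquad\text{and}\qquad|y(s)|\le|y(t)|e^{\rho(t-s)}\quad\text{for all }s\le t.
\end{equation}
Suppose instead that such a time $t_n$ exists for every $n$, and put $m_n=|y(t_n)|$. We will use only that $F$ is strictly increasing, that $F(z)=z+o(z)$, and that $F(z)\ge z$ for small $z\ge0$. The function $-F(-z)$ has the same properties. Passing to a subsequence and changing signs if necessary, we may thus assume $y(t_n)>0$.

Let $z_n=y(t_n+\cdot)/m_n$ and $p_n=p(t_n+\cdot)/m_n$. Then
\[
z_n(0)=1,\qquad|z_n(t)|\le e^{|t|/n}\quad(t\le0),\qquad|p_n(t)|\le\eps_ne^{-\nu t}\quad(t\ge-t_n),
\]
where $\eps_n=C_0e^{-(\nu-1/n)t_n}\to0$. Thanks to the exponential bound on $\gamma$, for large $n$ the functions $\gamma*z_n$ are bounded and equicontinuous on compact subsets of $(-\infty,0]$. On these sets $z_n-\gamma*z_n\to0$ uniformly, by \eqref{eq:y} and $m_n\to0$. A subsequence of $z_n$ therefore converges locally uniformly on $(-\infty,0]$ to a function $z$ with $z=\gamma*z$, $|z|\le1$ and $z(0)=1$. Lemma \ref{harnack}(ii), applied to $1-z$, gives $z=1$ on $(-\infty,-R]$. Gr\"onwall's inequality then gives $z=1$ on $(-\infty,0]$.

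Consider the barrier $W(t)=\frac12+\theta e^{-\nu t/2}$, where $\theta\in(0,\frac12)$. With $q=\int_0^\infty\gamma(a)e^{\nu a/2}\dd a\in(1,\infty)$, we have
\[
(\gamma*W)(t)=W(t)+\theta(q-1)e^{-\nu t/2}.
\]
By dominated convergence,
\[
D_n:=\int_{-\infty}^0e^{\nu s}(W-z_n)_+(s)\dd s\longrightarrow\int_{-\infty}^0e^{\nu s}\big(\theta e^{-\nu s/2}-\tfrac12\big)_+\dd s,
\]
and the last integral is $o(\theta)$ as $\theta\to0$. Fix $\theta$ small and then $n$ large, so that $C_0D_n+\eps_n<\theta(q-1)$.

We have $z_n(0)>W(0)$. If $t>0$ were the first time with $z_n(t)=W(t)$, then
\[
p_n(t)+(\gamma*z_n)(t)\ge(\gamma*W)(t)-(C_0D_n+\eps_n)e^{-\nu t}>W(t).
\]
Equation \eqref{eq:y} would give $z_n(t)>F(m_nW(t))/m_n\ge W(t)$, a contradiction. Hence $y\ge m_n/2$ on $[t_n,\infty)$. This contradicts $b_*\le\kappa_1\le b^*$ and proves the claim.

Fix $n$ and $\rho$ as in the claim. Since $y$ is bounded and $\kappa_1\in\Omega(b)$, there is $T\ge n$ such that $\rho e^{\rho T}>1$ and $|y(s)|<\rho e^{-\rho(s-T)}$ for all $s\le T$. This inequality persists for all $s>T$, because a first time of equality would satisfy \eqref{record}.
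\end{proof}

\subsection{The sharp threshold property}

\begin{theorem}\label{unordered}
Under Assumptions \ref{as1} and \ref{as2}, there are no $\ph_1,\ph_2\in S$ with $\ph_1\prec\ph_2$.
\end{theorem}

\begin{proof}
Suppose that such a pair exists, and let $\xi=b_2-b_1\ge0$. By Lemma \ref{strict}, $\xi>0$ on some $[T_0,\infty)$. By Lemma \ref{slide}, $\liminf_{t\to\infty}\xi(t)=0$. Since $h_2\ge h_1$, equation \eqref{V} gives
\begin{equation}\label{xi}
\xi(t)\ge g(t)\int_0^t\gamma(a)\xi(t-a)\dd a,\qquad g(t)=\int_0^1f'\big(sB_2(t)+(1-s)B_1(t)\big)\dd s.
\end{equation}
Choose $t_n\to\infty$ such that
\[
\xi(t_n)=\min_{[T_0,t_n]}\xi\longrightarrow0.
\]
Along a subsequence, $b_i(t_n+\cdot)\to\psi_i\in\Omega(b_i)$, with $\psi_1\le\psi_2$ and $\psi_1(0)=\psi_2(0)$. By Lemmas \ref{profile} and \ref{entire}(i), $\psi_1=\psi_2=:\psi$. Consequently, $g(t_n+t)\to G(t):=f'((\gamma*\psi)(t))>0$ for every $t$. Define
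\[
\zeta(t)=\liminf_{n\to\infty}\frac{\xi(t_n+t)}{\xi(t_n)},\qquad t\le0.
\]
The choice of $t_n$ gives $\zeta\ge1$ and $\zeta(0)=1$. By \eqref{xi} and Fatou's lemma, $\zeta\ge G\,\gamma*\zeta$.

By Lemma \ref{liouville}, $\psi$ is constant on a left half-line. The constant is $\kappa_1$ by \eqref{straddle}, and so $\psi\equiv\kappa_1$ on $\R$. It follows that
\[
1=\zeta(0)\ge f'(\kappa_1)\,(\gamma*\zeta)(0)\ge f'(\kappa_1).
\]
This is a contradiction under Assumption \ref{as2}(b).

There remains the case in which (a) holds and $f'(\kappa_1)=1$. We have just seen that $\kappa_1\in\Omega(b_1)\cap\Omega(b_2)$. By Proposition \ref{degenerate}, $g(t)\to1$ and $e^{\rho t}\xi(t)\to0$ for some $\rho\in(0,\nu)$. Choose $s_n\to\infty$ such that $e^{\rho t}\xi(t)$ attains its minimum over $[T_0,s_n]$ at $s_n$. Dividing \eqref{xi} by $\xi(s_n)$, we find
\[
1\ge g(s_n)\int_0^{s_n-T_0}\gamma(a)e^{\rho a}\dd a\longrightarrow\int_0^\infty\gamma(a)e^{\rho a}\dd a>1,
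\]
which is again a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
In \eqref{char}, the part $a>t$ has mass $\int_0^\infty\Pi(a+t)\Pi(a)^{-1}\ph(a)\dd a$, which tends to $0$ by dominated convergence. Since $b$ is bounded and $\Pi$ is integrable, $b(t)\to\kappa$ implies $u(t,\cdot)\to\kappa\Pi$ in $L^1$. If $b$ is a threshold solution, Fatou's lemma and Lemma \ref{profile} give
\begin{equation}\label{away}
\begin{aligned}
\liminf_{t\to\infty}\|u(t,\cdot)\|_{L^1}&\ge b_*\|\Pi\|_{L^1}>0,\\
\liminf_{t\to\infty}\|u(t,\cdot)-\overline u_2\|_{L^1}&\ge(\kappa_2-b^*)\|\Pi\|_{L^1}>0.
\end{aligned}
\end{equation}
Thus $A_0$ and $A_2$ are exactly the basins of $0$ and $\overline u_2$ for \eqref{GM}.

By comparison and Lemma \ref{trap}, $\{\lambda:\ph_\lambda\in A_0\}=[0,\lambda^*)$ for some $\lambda^*\in(0,\infty]$. Suppose that $\lambda^*<\infty$. Since $A_2$ is open and disjoint from $A_0$, we have $\ph_{\lambda^*}\in S$, and \eqref{away} applies. For $\lambda>\lambda^*$, the datum $\ph_\lambda$ is not in $A_0$, and it is not in $S$ by Theorem \ref{unordered}. Hence $\ph_\lambda\in A_2$.

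Finally, for any $\ph\in L^1_+$, Theorem \ref{unordered} shows that $\ph+\lambda\mathbf 1_{(0,1)}\in S$ for at most one $\lambda>0$. The open set $A_0\cup A_2$ is therefore dense.
\end{proof}

\section{A chaotic separatrix}\label{sec:chaos}

We now prove Theorem \ref{th:chaos}. When $f$ is a step function, an entire solution is a square wave, and \eqref{E} becomes a recursion for its switching times. We design the kernel so that the equation at the $n$th switch essentially fixes an earlier gap between switches, and leaves two choices for every third gap. A fixed point argument then passes to steep functions $f$. In this section,
\[
\eps=10^{-2},\qquad\eta=10^{-3},\qquad\rho=10^{-4},
\]
and congruences are modulo $3$.

\subsection{Construction of the kernel}

Define reference times by $\bar t_0=0$, $\bar t_1=1$, $\bar t_2=3$ and $\bar t_{n+3}=\bar t_n+7$ for $n\in\Z$. The differences $a_{n,j}=\bar t_n-\bar t_{n-j}$ are as follows:
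\begin{equation}\label{table}
\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\\hline
n\equiv0&4&6&7&11&13&14\\
n\equiv1&1&5&7&8&12&14\\
n\equiv2&2&3&7&9&10&14
\end{array}
\end{equation}
For $x\in[-2\eta,2\eta]^\Z$, define $t_n=t_n(x)$ by $t_0=0$ and $t_n-t_{n-1}=\bar t_n-\bar t_{n-1}+x_n$. Then
\[
t_n-t_{n-j}=a_{n,j}+X_{n,j},\qquad X_{n,j}:=x_n+\dots+x_{n-j+1}.
\]
Let $\sigma_x=(-1)^n$ on $[t_n,t_{n+1})$, and let $d_x(t)=\min\{\frac18,\min_n|t-t_n|\}$.

Fix three smooth functions:
\begin{itemize}
\item $\chi\ge0$, supported in $[-\frac14,\frac14]$ and equal to $1$ on $[-\frac15,\frac15]$;
\item $H$, odd and nondecreasing, with $H(s)=\eta$ for $s\ge\eta/2$;
\item $D$, an even probability density supported in $\{\frac1{20}\le|s|\le\frac1{10}\}$.
\end{itemize}

\begin{lemma}\label{kernel}
There are $M\ge1$ and a nonnegative $k\in C_c^\infty(0,15)$ with $\int k\ge1$ such that the following holds for all $x\in[-2\eta,2\eta]^\Z$. For $n\in\Z$ and $|s|\le\frac18$,
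\begin{equation}\label{near}
\begin{split}
\tfrac12(-1)^n(k*\sigma_x)(t_n+s)={}&\eps s+\eps(x_n+x_{n-1})-x_{n-2}\\
&+\mathbf 1_{\{n\equiv2\}}H(s+X_{n,4})+M\int_0^{s+X_{n,6}}D(l)\dd l.
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{far}
\sigma_x(t)\,(k*\sigma_x)(t)\ge1\qquad\text{whenever }d_x(t)=\tfrac18.
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
k_1(a)=(1+\eps)\big[\chi(a-3)+\chi(a-5)+\chi(a-6)\big]+\chi(a-7)+H'(a-9).
\]
The function $v_n(a)=(-1)^n\sigma_0(\bar t_n-a)$ depends only on $n$ modulo $3$. The vector $v=(v_0,v_1,v_2)$ is constant on each interval $(i,i+1)$, $i\in\Z$, and satisfies $v(a+7)=-v(a)$. By \eqref{table}, when $a$ crosses $4$, $1$ or $2$, exactly one coordinate changes sign, namely $v_0$, $v_1$ or $v_2$, respectively. The vectors $v(i+\frac12)$, $0\le i\le13$, thus form a symmetric set spanning $\R^3$, so their nonnegative combinations fill $\R^3$. We can therefore choose a smooth $k_2\ge0$, supported in $\bigcup_{i=0}^{13}[i+\frac14,i+\frac34]$, with $\int(k_1+k_2)v=0$. Define
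\[
M=1+\int(k_1+k_2),\qquad k=k_1+k_2+MD(\cdot-14).
\]
Since $D$ is even and every coordinate of $v$ changes sign at $14$, we have $\int kv=0$. That is, $(k*\sigma_0)(\bar t_n)=0$ for all $n$.

Let $|s|\le\frac18$. The function $a\mapsto(-1)^n\sigma_x(t_n+s-a)$ is obtained from $v_n$ by moving its jumps from $a_{n,j}$ to $a_{n,j}+s+X_{n,j}$. It equals $(-1)^j$ just to the left of the $j$th jump. As $\supp k\subset[\frac14,\frac{57}4]$, only $j=1,\dots,6$ matter, and for these $|s+X_{n,j}|\le\frac18+12\eta<\frac15$. Hence
\[
\tfrac12(-1)^n(k*\sigma_x)(t_n+s)=\sum_{j=1}^6(-1)^j\int_0^{s+X_{n,j}}k(a_{n,j}+l)\dd l.
\]
We read the terms from \eqref{table}. Those with $j=1$ and $j=5$ vanish. Those with $j=2$ and $j=3$ are $(1+\eps)(s+X_{n,2})$ and $-(s+X_{n,3})$. Those with $j=4$ and $j=6$ are the last two terms of \eqref{near}. This proves \eqref{near}.

Finally, let $t\in[t_n+\frac18,t_{n+1}-\frac18]$ and $|a-14|\le\frac1{10}$. Since $12\eta<\frac18-\frac1{10}$, we have $t-a\in(t_{n-6},t_{n-5})$, and so $\sigma_x(t-a)=\sigma_x(t)$. Therefore $\sigma_x(t)(k*\sigma_x)(t)\ge M-\int(k_1+k_2)=1$.
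\end{proof}

From now on, $m=\int k$ and $\gamma=k/m$.

\subsection{Entire solutions with prescribed itinerary}

For $\omega\in\{-1,1\}^\Z$, set $x^\omega_{3i}=\eta\omega_i$, and $x^\omega_n=0$ for $n\not\equiv0$.

\begin{proposition}\label{itinerary}
There is $\delta\in(0,1)$ with the following property. For every $f$ satisfying Assumption \ref{as1}(ii) and \eqref{steep}, and every $\omega\in\{-1,1\}^\Z$, there are an entire solution $b\ge0$ of \eqref{E} and a sequence $x$ with $\|x-x^\omega\|_\infty\le\rho$ such that
\begin{equation}\label{sign}
(\gamma*b)(t_n)=1\quad\text{for all }n,\qquad\sigma_x\cdot(\gamma*b-1)\ge\frac\eps m\,d_x\quad\text{on }\R.
\end{equation}
Moreover, $|b-1-\sigma_x|\le\delta$ wherever $d_x=\frac18$.
\end{proposition}

\begin{proof}
Take $\delta\le\eps/(8m)$, to be decreased below, and let $F(z)=f((1+z)_+)-1$. By \eqref{steep} and monotonicity, $|F|\le2$ on $[-2,2]$, and
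\[
|F(z)-\operatorname{sign}z|\le\delta\qquad\text{for }\delta\le|z|\le2.
\]
Let $\mathcal K$ be the set of pairs $(x,r)\in\R^\Z\times C(\R)$ such that $\|x-x^\omega\|_\infty\le\rho$, $\|r\|_\infty\le\rho$ and $r$ is $\rho$-Lipschitz. With the product topology on $\R^\Z$ and locally uniform convergence on $C(\R)$, this is a compact convex subset of a Fr\'echet space. For $(x,r)\in\mathcal K$, put
\[
V=k*\sigma_x+r,\qquad y=F\Big(\frac{\sigma_x}m\max\{\sigma_xV,\eps d_x\}\Big),
\]
and define $\mathcal T(x,r)=(\tilde x,\tilde r)$ by
\[
\tilde x_{n-2}=x^\omega_{n-2}+\eps(x_n+x_{n-1})+\tfrac12(-1)^nr(t_n),\qquad\tilde r=k*(y-\sigma_x).
\]

We check that $\mathcal T$ maps $\mathcal K$ into itself. First, $\|\tilde x-x^\omega\|_\infty\le4\eps\eta+\rho/2\le\rho$. Next, $|V|\le2m$, so $|y-\sigma_x|\le3$ everywhere, and $|y-\sigma_x|\le\delta$ wherever $d_x\ge m\delta/\eps$. Since consecutive switching times are at least $\frac12$ apart, the integral of $|y-\sigma_x|$ over any interval of length $15$ is at most $C\delta$, where $C$ depends only on $m$ and $\eps$. Hence
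\[
\|\tilde r\|_\infty+\|\tilde r'\|_\infty\le C\delta\,(\|k\|_\infty+\|k'\|_\infty)\le\rho
\]
for $\delta$ small enough, independently of $f$ and $\omega$.

Along a convergent sequence in $\mathcal K$, each $t_n$ converges, $V$ and $d_x$ converge locally uniformly, and $\sigma_x$ and $y$ converge boundedly almost everywhere. Thus $\mathcal T$ is continuous. By the Schauder--Tychonoff theorem, it has a fixed point $(x,r)$.

We evaluate \eqref{near} at $s=0$. The last term vanishes because $|X_{n,6}|\le12\eta<\frac1{20}$. If $n\equiv2$, then $n-2$ is the only multiple of $3$ among $n-3,\dots,n$. So $|X_{n,4}-x^\omega_{n-2}|\le4\rho<\eta/2$, and $H(X_{n,4})=x^\omega_{n-2}$. If $n\not\equiv2$, then $x^\omega_{n-2}=0$. In both cases,
\[
\tfrac12(-1)^nV(t_n)=\eps(x_n+x_{n-1})-x_{n-2}+x^\omega_{n-2}+\tfrac12(-1)^nr(t_n)=\tilde x_{n-2}-x_{n-2}=0.
\]
Again by \eqref{near}, the function $s\mapsto(-1)^nV(t_n+s)$ has slope at least $2\eps-\rho\ge\eps$ on $[-\frac18,\frac18]$. Where $d_x=\frac18$, \eqref{far} gives $\sigma_xV\ge1-\rho$. Therefore $\sigma_xV\ge\eps d_x$ on $\R$.

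The truncation in the definition of $y$ is thus inactive, and $y=F(V/m)$. The identity $r=\tilde r$ says that $V=k*y$. Hence $b=1+y$ is continuous, bounded and nonnegative, with $\gamma*b=1+V/m$ and $b=f(\gamma*b)$. The stated properties follow from those of $V$ and $y$.
\end{proof}

\subsection{Return to the age-structured model}

\begin{proof}[Proof of Theorem \ref{th:chaos}]
Extend $(\omega_i)_{i\ge1}$ arbitrarily to $\Z$, take $b$ and $x$ from Proposition \ref{itinerary}, and set $\ph(a)=\Pi(a)b(-a)$. Then $b$ solves \eqref{V} on $\R_+$. Hence $u(t,a)=\Pi(a)b(t-a)$ and
\[
\int_0^\infty\beta(a)u(t,a)\dd a=(\gamma*b)(t).
\]
Assertion (ii) follows from \eqref{sign}.

The function $b$ is at least $2-\delta$ in the middle of every interval $(t_n,t_{n+1})$ with $n$ even, and at most $\delta$ there for $n$ odd. So $b$ does not converge, and $\ph\in S$. Also $a^*>14$, so $0\prec\ph$, and the family $\lambda\ph$ satisfies Assumption \ref{as3}. Theorem \ref{th:main} gives (i).

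For (iii), dominated convergence shows that the $\omega$-limit set of $u$ is the compact set
\[
\Lambda=\{a\mapsto\Pi(a)\psi(-a):\psi\in\Omega(b)\},
\]
on which the semiflow acts by translating $\psi$. Every word $w\in\{-1,1\}^N$ occurs infinitely often in $(\omega_i)_{i\ge1}$, say in positions $i_p+1,\dots,i_p+N$ with $i_p\to\infty$. Along a subsequence, $b(t_{3i_p}+\cdot)\to\psi_w\in\Omega(b)$, and $(x_{3i_p+n})_n$ converges coordinatewise to a sequence $x^w$. Passing to the limit in \eqref{sign}, we get
\[
(\gamma*\psi_w)(t_n(x^w))=1,\qquad|\gamma*\psi_w-1|\ge\frac\eps m\,d_{x^w}.
\]

Let $w\ne w'$ be words of length $N$. Then $|x_n^w-x_n^{w'}|\ge2\eta-2\rho>\eta$ for some $n\in\{1,\dots,3N\}$. Hence there is a first $n\in\{1,\dots,3N\}$ with $|t_n(x^w)-t_n(x^{w'})|\ge\eta/2$. For this $n$ the difference is at most $5\eta$, so the time $\tau=t_n(x^w)\in[0,8N]$ satisfies $d_{x^{w'}}(\tau)\ge\eta/2$. It follows that
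\[
\|\beta\|_\infty\int_0^\infty\Pi(a)\,|\psi_w(\tau-a)-\psi_{w'}(\tau-a)|\dd a\ge|(\gamma*\psi_w)(\tau)-(\gamma*\psi_{w'})(\tau)|\ge\frac{\eps\eta}{2m}.
\]
Thus $\Lambda$ contains $2^N$ points whose orbits are pairwise separated during $[0,8N]$ by a distance independent of $N$. Its topological entropy is therefore at least $\frac18\log2$.
\end{proof}

\appendix
\section{A transition that is not sharp}

When $\gamma$ has a heavy tail, the equation linearized at a degenerate $\kappa_1$ has positive solutions that decay algebraically. A cubic term can be too weak to overcome this decay, much as in Fujita's global existence theorem \cite{Fu}.

\begin{proof}[Proof of Proposition \ref{prop:fail}]
Here $\Pi(a)=(1+a)^{-3/2}$, $\gamma=\Pi/2$ and $\Gamma(t)=(1+t)^{-1/2}$, so Assumption \ref{as1} holds. Since $f(x)-x$ changes sign at $\kappa_1$ and $f'(\kappa_1)=1$, we have $f''(\kappa_1)=0$. Hence $F(z)=f(\kappa_1+z)-\kappa_1$ satisfies $F(z)\le z+Cz^3$ on some interval $[0,z_0]$. Fix $\eps\in(0,z_0]$ with $C\eps^2\le\frac14$. Write $s=1+t$ and $w(t)=\eps s^{-1/4}$.

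For $0\le a\le t$, the inequality $\sqrt X\le1+\frac12(X-1)$ gives
\[
\frac{w(t-a)}{w(t)}=(1-a/s)^{-1/4}\le1+\tfrac12\big((1-a/s)^{-1/2}-1\big).
\]
We also have $\gamma(a)\le\frac12a^{-3/2}$ and
\[
\int_0^1x^{-3/2}\big((1-x)^{-1/2}-1\big)\dd x=\Big[2x^{-1/2}\big(1-\sqrt{1-x}\big)\Big]_0^1=2.
\]
Combining these facts, we obtain
\begin{equation}\label{loss}
\int_0^t\gamma(a)w(t-a)\dd a\le w(t)\big(1-\Gamma(t)+\tfrac12s^{-1/2}\big)=w(t)\big(1-\tfrac12s^{-1/2}\big).
\end{equation}

The family $\ph_\lambda=\min\{\lambda,1\}\,\overline u_1+(\lambda-1)_+\mathbf 1_{(0,1)}$ satisfies Assumption \ref{as3}. For $1\le\lambda\le1+\eps/8$, the forcing term in \eqref{V} is $h=\kappa_1\Gamma+p$, where
\[
0\le p(t)=(\lambda-1)\int_0^1\frac{\gamma(a+t)}{\Pi(a)}\dd a\le2(\lambda-1)s^{-3/2}\le\tfrac14w(t)s^{-1/2}.
\]
By \eqref{loss} and $w^2=\eps^2s^{-1/2}$,
\[
F\Big(p(t)+\int_0^t\gamma(a)w(t-a)\dd a\Big)\le w(t)\big(1-\tfrac14s^{-1/2}\big)+Cw(t)^3\le w(t).
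\]
Thus $\kappa_1+w$ is a supersolution of \eqref{V}, while $\kappa_1$ is a subsolution. By comparison, $\kappa_1\le b\le\kappa_1+w$, so $b(t)\to\kappa_1$. As in Section \ref{sec:main}, this gives $u^\lambda(t,\cdot)\to\overline u_1$ in $L^1$ for every $\lambda\in[1,1+\eps/8]$.
\end{proof}

\end{document}
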